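\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Admissible groups in mixed characteristic]{Admissible groups in mixed characteristic: wild Sylow subgroups and the $p$-rank of the reduction}
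\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schacher's admissibility problem for the function field $F$ of a curve over a complete discretely valued field of characteristic zero whose residue field is algebraically closed of characteristic $p>0$. In equal characteristic, a finite group is known to be admissible if and only if its Sylow subgroups at the primes other than $p$ are abelian of rank at most two. For curves with semistable reduction, and for several wider classes of curves, we prove that this criterion holds in mixed characteristic if and only if some component of the reduction has positive $p$-rank. For an arbitrary curve, the latter condition is equivalent to admissibility of all elementary abelian $p$-groups. The negative half rests on a uniform bound for the exponents of relative Brauer groups.
\end{abstract}

\maketitle

\section{Introduction}
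This paper is concerned with the finite groups that are {\em admissible} over a function field $F$, that is, occur as Galois groups of maximal subfields of central division algebras over $F$. Here $F=K(C)$, where $C$ is a curve over a complete discretely valued field $K$ with algebraically closed residue field of characteristic $p>0$. Harbater, Hartmann and Krashen proved in \cite{HHK} that an admissible group $G$ satisfies the condition
\begin{itemize}
\item[$(*)$] for every prime $\ell\neq p$ the Sylow $\ell$-subgroups of $G$ are abelian of rank at most two,
\end{itemize}
and that $(*)$ is sufficient when $p$ does not divide $|G|$. If $K$ has characteristic $p$, then $(*)$ is sufficient for all $G$ by a theorem of Davidov \cite{Davidov}. We treat the remaining case, in which $K$ has characteristic zero and $p$ divides $|G|$. In contrast with the earlier cases, the answer depends on the curve. For example, if $C$ has semistable reduction, then $(*)$ characterizes the admissible groups if and only if the normalization of some component of the reduction has positive $p$-rank. Thus the criterion holds for an elliptic curve with good ordinary reduction, and it fails for an elliptic curve with supersingular reduction, for a Tate curve and for $\PP^1$.

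Both directions are proved by working one valuation at a time. An \'etale cyclic $p$-cover of a component of the reduction produces a Brauer class which is split by every extension that is sufficiently ramified along this component, whatever its Galois group is. If there are no such covers, we show that a single power of $p$ annihilates all Brauer classes split by abelian $p$-extensions of a given exponent. The main point is that this power does not depend on the degree of the extension.

\subsection{Motivation}
Admissibility was introduced by Schacher \cite{Schacher}, who showed that a group admissible over $\QQ$ has metacyclic Sylow subgroups and conjectured the converse. This converse is open, but over function fields of curves over complete fields one can construct crossed products by patching, and so one may hope for exact answers. After \cite{HHK}, groups of order prime to the residue characteristic were studied by Neftin and Paran \cite{NP} over two-dimensional complete local domains, and by Reddy and Suresh \cite{RS} over more general residue fields. For $K$ of characteristic $p$, admissibility of all $p$-groups is proved in Guico's thesis \cite{Guico}, and the classification was completed in \cite{Davidov}.

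Mixed characteristic shares features with both known cases. The closed points of $C$ have residue characteristic zero, so their inertia groups are cyclic, and this is the mechanism behind $(*)$. On the other hand, arbitrary $p$-groups can occur as inertia groups along components of the closed fiber of a model. The problem is to decide whether this vertical wild ramification can split a Brauer class of large order.

\subsection{Overview of the paper}
In Section~\ref{valsec} we recall divisorial valuations of $F$, their $p$-ranks, and residues of Brauer classes. We also single out the {\em separable} divisorial valuations, which include all those of multiplicity prime to $p$.

Section~\ref{constrsec} contains the constructions. We prove in Theorem~\ref{adeqth} that any extension of $p$-power degree which is totally ramified at a valuation of positive $p$-rank is a maximal subfield of a division algebra. The other Sylow subgroups are then inserted by patching, see Proposition~\ref{glueprop}.

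Section~\ref{obstrsec} is devoted to the obstruction. First we bound the trace ideals of all abelian extensions of a given exponent of a completion of $F$. Then we pass from traces to Brauer classes using Kato's Swan conductor, and control the residues at the closed points of a model by means of graded orders. The outcome is the uniform bound of Theorem~\ref{boundth}.

The main result is Theorem~\ref{mainth}. It states that $(*)$ characterizes the admissible groups if $F$ has a separable divisorial valuation of positive $p$-rank, and that only finitely many abelian $p$-groups of a given exponent are admissible if all divisorial valuations have $p$-rank zero. For every $F$ it follows that all elementary abelian $p$-groups are admissible precisely when some divisorial valuation has positive $p$-rank, see Corollary~\ref{maincor}.

\begin{rem}\label{openrem}
Two questions are not answered here. When all $p$-ranks vanish we show that $(*)$ is not sufficient, but we do not list the admissible groups. When valuations of positive $p$-rank exist but none of them is separable, we prove sufficiency of $(*)$ only for groups with elementary abelian Sylow $p$-subgroups. The second situation requires wild reduction. It does not occur for curves of genus $g\ge 2$ with $p>2g+1$.
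\end{rem}

\subsection{Conventions}
From now on $K$ is a complete discretely valued field of characteristic zero with uniformizer $\pi$, and its residue field $k$ is algebraically closed of characteristic $p>0$. We fix a smooth projective geometrically connected $K$-curve $C$ and set $F=K(C)$. The valuation ring of a valued field $E$ is denoted $E^\circ$. For a discrete valuation $w$ on $F$ we write $F_w$ for the completion and $\kappa(w)$ for the residue field. An extension is {\em totally ramified} at $w$ if its ramification index at a valuation over $w$ equals its degree. By $\Br(L/F)$ we denote the kernel of $\Br(F)\to\Br(L)$, and $\per$, $\ind$ stand for the period and the index. Cohomology is \'etale.

\section{Valuations and Brauer classes}\label{valsec}
This section fixes the terminology. Apart from the notion of a separable valuation, the material is standard.

\subsection{Divisorial valuations}

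\subsubsection{Multiplicity and $p$-rank}
A valuation $w$ on $F$ is {\em divisorial} if it extends the valuation of $K$ and $\kappa(w)$ is transcendental over $k$. Such a valuation is discrete, and we normalize it to have value group $\ZZ$. Its {\em multiplicity} is $m_w=w(\pi)$. The field $\kappa(w)$ is the function field of a smooth projective $k$-curve $Z_w$, and the {\em $p$-rank} $\gamma(w)$ is the $p$-rank of this curve. Thus $H^1(Z_w,\ZZ/p^s)\simeq(\ZZ/p^s)^{\gamma(w)}$ for all $s$.

\subsubsection{Models}\label{modelsec}
By a {\em model} we mean a regular flat projective $K^\circ$-scheme $X$ with function field $F$ whose reduced closed fiber is a strict normal crossings divisor. Models exist by resolution of singularities of surfaces. The prime divisors of $X$ are the closures of the closed points of $C$, which we call {\em horizontal}, and the components of the closed fiber, which are curves $Z_w$ for divisorial valuations $w$. Starting from any regular projective $K^\circ$-curve with function field $F$, any divisorial valuation becomes a component after finitely many blow ups of closed points, see \cite[\S8.3]{Liu}. In particular, a divisorial valuation which is not already a component has a rational residue curve. So the valuations of positive $p$-rank are finite in number and appear on every model.

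\subsubsection{Separable valuations}
We call a divisorial valuation $w$ {\em separable} if $\kappa(w')/\kappa(w)$ is separable for every finite extension $K'/K$ and every extension $w'$ of $w$ to $FK'$. It suffices to test Galois extensions $K'/K$.

\begin{lem}\label{inertialem}
Let $w$ be a divisorial valuation, let $K'/K$ be a finite Galois extension with group $H$, and let $w'$ be an extension of $w$ to $FK'$. Denote by $I\subseteq H$ the inertia group of $w'$ and by $f_i$ the inseparable degree of $\kappa(w')/\kappa(w)$. Then $(H:I)f_i$ divides $m_w$.
\end{lem}
\begin{proof}
Let $e$ be the ramification index of $w'/w$, so that $|I|=ef_i$. The extension $K'/K$ is totally ramified because $k$ is algebraically closed. Hence $|H|=(H:I)ef_i$ divides $w'(\pi)=em_w$.
\end{proof}

\begin{lem}\label{seplem}
A divisorial valuation $w$ is separable in each of the following cases:

(i) $p$ does not divide $m_w$.

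(ii) $\gamma(w)>0$ and $C$ acquires semistable reduction over an extension $K_1/K$ of degree prime to $p$.

(iii) $\gamma(w)>0$, and $C$ has genus at least two and potentially good reduction.
\end{lem}
\begin{proof}
Claim (i) follows from Lemma~\ref{inertialem}, since $f_i$ is a power of $p$. In case (ii), an extension $w_1$ of $w$ to $FK_1$ has a non-rational residue curve. So it is a component of a regular semistable model and has multiplicity one over $K_1$. Then $m_w$ divides $[K_1:K]$ and (i) applies.

In case (iii), let $K_1/K$ be the minimal extension over which $C$ has good reduction. It is Galois and its group acts faithfully on the reduction, see \cite[\S10.4]{Liu}. The reduction defines the only extension $w_1$ of $w$ to $FK_1$, and the inertia group of $w_1$ is trivial. Thus $\kappa(w_1)/\kappa(w)$ is separable, while $w_1$ is separable by (i) applied over $K_1$.
\end{proof}

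\begin{rem}\label{tamerem}
The assumption on $C$ in (ii) is automatic if $C$ has genus $g\ge 2$ and $p>2g+1$, see \cite[\S10.4]{Liu}.
\end{rem}

\subsection{Residues}

\subsubsection{Inertially split classes}\label{ressec}
Let $E$ be a complete discretely valued field with valuation $v$ and residue field $\kappa$. A class in $\Br(E)$ is {\em inertially split} if an unramified extension splits it. All classes are inertially split when $\kappa$ is perfect. An inertially split class $\alpha$ has a {\em residue} $\partial\alpha\in H^1(\kappa,\QQ/\ZZ)$, and the kernel of $\partial$ is the group $\Br(E^\circ)$ of {\em unramified} classes. If $E'/E$ is an extension of complete discretely valued fields with ramification index $e$ and residue field $\kappa'$, then $\alpha_{E'}$ is inertially split and
\begin{equation}\label{reseq}
\partial(\alpha_{E'})=e\cdot(\partial\alpha)|_{\kappa'}.
\end{equation}
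For an unramified character $\chi$ and $a\in E^\times$, the cyclic class $(\chi,a)$ is inertially split with residue $v(a)\chi$. For all this see \cite[Chapter~XII]{LF} or \cite[\S1.4]{CTS}. We apply these terms at a discrete valuation of any field by passing to the completion.

\subsubsection{Unramified classes on a model}
The next statement combines purity for the Brauer group of a regular surface \cite[II, Proposition~2.3]{Brauer} with the vanishing of the Brauer group of a model \cite[III, Th\'eor\`eme~3.1]{Brauer}. Both results include the $p$-primary part. The statement applies equally to finite extensions of $F$.

\begin{theor}\label{unramth}
A class in $\Br(F)$ which is unramified at all prime divisors of a model is zero.
\end{theor}

\section{Construction of crossed products}\label{constrsec}
We first deal with $p$-groups, and then combine them with the Sylow subgroups at the other primes.

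\subsection{Totally ramified extensions}

\subsubsection{Classes attached to \'etale covers}
The following theorem is the only place where positivity of the $p$-rank is used. Note that the extension is not required to be Galois.

\begin{theor}\label{adeqth}
Let $w$ be a divisorial valuation with $\gamma(w)>0$ and let $q$ be a power of $p$. Any extension $L/F$ of degree $q$ which is totally ramified at $w$ is a maximal subfield of a central division algebra $D$ over $F$ such that $D\otimes_FF_w$ is a division algebra.
\end{theor}
\begin{proof}
Choose a model $X$. Then $Z=Z_w$ is a component of its closed fiber, and we denote by $Z'$ the union of the other components. Let $q'$ be the largest power of $p$ dividing $qm_w$, and choose $\chi_0\in H^1(Z,\ZZ/q')$ of order $q'$. Since $Z\cap Z'$ is a finite set of $k$-points, the Mayer--Vietoris sequence provides a class on $Z\cup Z'$ which restricts to $\chi_0$ on $Z$ and to zero on $Z'$. By proper base change it lifts to $\chi\in H^1(X,\ZZ/q')$. Set $\alpha=(\chi,\pi)\in\Br(F)$. Its residue at $w$ is $m_w\chi_0$, which has order $q$. Hence $q$ divides the index of $\alpha$ over $F_w$.

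We claim that $\alpha_L=0$. Choose a model $Y$ of $L$ with a morphism $Y\to X$, and let $v$ be the valuation of a prime divisor of $Y$. The character $\chi_L$ is unramified at $v$, so $\alpha_L$ is inertially split at $v$ with residue $v(\pi)\chi|_{\kappa(v)}$. If the divisor is horizontal, then $v(\pi)=0$. If it is mapped to a closed point or into $Z'$, then $\chi|_{\kappa(v)}=0$. Otherwise $v$ is the unique extension of $w$, and $v(\pi)=qm_w$ is divisible by $q'$. Thus all residues vanish, and $\alpha_L=0$ by Theorem~\ref{unramth}.

It follows that $\alpha$ has index $q$ over both $F$ and $F_w$. Let $D$ be the division algebra of class $\alpha$. Then $L$ is a splitting field of $D$ of degree $\deg(D)$, so it embeds in $D$ as a maximal subfield.
\end{proof}

\subsubsection{Artin--Schreier equations in characteristic zero}
To apply the theorem we need totally ramified extensions with prescribed groups. The following lemma is a variant of the construction of MacKenzie and Whaples \cite{MW}.

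\begin{lem}\label{ASlem}
Let $E$ be a complete discretely valued field of characteristic zero whose residue field contains $k$, let $t$ be a uniformizer and let $q=p^r$. Then a root $y$ of $Y^q-Y-t^{-1}$ generates a totally ramified Galois extension of $E$ with group $(\ZZ/p)^r$.
\end{lem}
\begin{proof}
Normalize the valuation by $v(t)=1$. Then $v(y)=-1/q$, so $M=E(y)$ is totally ramified of degree $q$. The substitution $Y=y+Z$ turns the polynomial into
\[
Z^q-Z+\sum_{0<i<q}\binom{q}{i}y^{q-i}Z^i.
\]
The coefficients in the sum have valuation at least $v(p)-(q-1)/q>0$. By Hensel's lemma this polynomial has $q$ roots in $M^\circ$, and their residues are the elements of $\FF_q$. So $M/E$ is Galois. Its group acts trivially on the residue field, hence the bijection sending $\sigma$ to the residue of $\sigma y-y$ is an isomorphism onto the additive group of $\FF_q$.
\end{proof}

\begin{prop}\label{totprop}
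Let $w$ be a divisorial valuation and let $P$ be a finite $p$-group. Assume that $w$ is separable or that $P$ is elementary abelian. Then there is a Galois extension $L/F$ with group $P$ which is totally ramified at $w$.
\end{prop}
\begin{proof}
Assume first that $w$ is separable. The field $K$ has cohomological dimension at most one, so the Galois group of its maximal $p$-extension is a free pro-$p$ group, see \cite[II, \S2.1 and \S3.3]{GC}. Its rank is infinite by Lemma~\ref{ASlem}. Hence every finite $p$-group is a Galois group over $K$. Choose $r$ with $p^r>m_w$ and an extension $K''/K$ with group $P^r$, and let $I\subseteq P^r$ be the inertia group of an extension of $w$ to $FK''$. By Lemma~\ref{inertialem} the index of $I$ is smaller than $p^r$. Therefore one of the $r$ projections maps $I$ onto $P$. Let $K'/K$ be the corresponding subextension and set $L=FK'$. Then $\Gal(L/F)=P$ is the inertia group of a valuation over $w$. The residue extension is thus purely inseparable, and so it is trivial because $w$ is separable. This means that $L/F$ is totally ramified at $w$.

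Now let $P=(\ZZ/p)^r$ and let $w$ be arbitrary. We claim that the map $H^1(F,\ZZ/p)\to H^1(F_w,\ZZ/p)$ is surjective. For $F'=F(\mu_p)$, the map $H^1(F',\ZZ/p)\to H^1(F'\otimes_FF_w,\ZZ/p)$ is surjective by Kummer theory and weak approximation, since the $p$-th powers form an open subgroup of $(F'\otimes_FF_w)^\times$. The claim follows by taking invariants under $\Gal(F'/F)$, whose order is prime to $p$. Let $M/F_w$ be the extension from Lemma~\ref{ASlem}, and lift a basis of the character group of $\Gal(M/F_w)$ to $H^1(F,\ZZ/p)$. The lifts define an elementary abelian extension $L/F$ of degree at most $p^r$ which has $M$ as a completion over $w$. So $L$ is as required.
\end{proof}

\subsection{Patching}
Our argument follows \cite[\S4]{HHK}, with one difference. There, all the pieces live at closed points of a model and are split elsewhere. Our piece at $p$ is global, so we insert the other pieces along a component on which it happens to split.

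\subsubsection{Completely split valuations}
Such a component always exists.

\begin{lem}\label{splitlem}
For any finite Galois extension $L/F$ there is a divisorial valuation of $F$ which splits completely in $L$.
\end{lem}
\begin{proof}
Choose a primitive element $\theta$ of $L/F$ which is transcendental over $K$, and set $d_\sigma=\theta-\sigma\theta$ for $1\neq\sigma\in\Gal(L/F)$. Choose $c\in K$ which is not a pole of any coefficient of the minimal polynomials of the elements $d_\sigma^{-1}$ over $K(\theta)$, and set $g=\theta-c$. For $N\ge 0$ let $v_N$ be a valuation on $L$ which extends the Gauss valuation of $K(g)$ with $v_N(\pi)=1$ and $v_N(g)=N$. The values of the above coefficients are bounded below independently of $N$. Hence the values $v_N(d_\sigma)$ are bounded above. For large $N$ and all $\sigma\neq 1$ we obtain
\[
v_N(\sigma g)=v_N(g-d_\sigma)=v_N(d_\sigma)<v_N(g).
\]
So the decomposition group of $v_N$ is trivial. The residue of $g/\pi^N$ is transcendental over $k$, hence the restriction of $v_N$ to $F$ is divisorial.
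\end{proof}

\subsubsection{$G$-pairs}\label{pairsec}
Let $G$ be a finite group. By a {\em $G$-pair} over a field we mean a central simple algebra $A$ of degree $|G|$, a $G$-Galois algebra $M$, and an embedding of algebras $M\hookrightarrow A$. If $A$ is a division algebra, then $M$ is a field and $G$ is admissible. If $M$ is split, then its primitive idempotents identify $A$ with a matrix algebra and $M$ with the diagonal. Hence any two $G$-pairs with split $M$ are isomorphic. Finally, an $H$-pair $(D,L)$ for a subgroup $H\subseteq G$ of index $r$ {\em induces} the $G$-pair $(\Mat_r(D),\Ind_H^GL)$, where $\Ind_H^GL\simeq L^r$ is embedded diagonally.

\subsubsection{Patches}\label{patchsec}
Let $X$ be a model. By \cite[Proposition~6.6]{HH}, any finite set of closed points is contained in a set $S$ which contains all crossing points of the closed fiber and is the preimage of $\infty\in\PP^1_k$ under a finite morphism $X\to\PP^1_{K^\circ}$. For $Q\in S$ let $F_Q$ be the fraction field of $\widehat\cO_{X,Q}$. For a component $U$ of the complement of $S$ in the closed fiber, let $F_U$ be the fraction field of the $\pi$-adic completion of the ring of elements of $F$ regular at all points of $U$. If $U\subset Z_w$ and $Q\in S\cap Z_w$, then $\wp=(U,Q)$ is called a {\em branch}, and $F_\wp$ is the completion of $F_Q$ at the prime defining $Z_w$. We have $F_U\subset F_w\subset F_\wp$.

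The patching theorem \cite[Theorem~4.1]{HHK} states that finite-dimensional $F$-algebras are equivalent, as a category, to families of such algebras over the fields $F_Q$ and $F_U$ with identifications over the fields $F_\wp$. The same holds for central simple algebras and for $G$-Galois algebras. Since morphisms patch as well, so do $G$-pairs.

\begin{prop}\label{glueprop}
Let $G$ be a finite group satisfying $(*)$ and let $P$ be a Sylow $p$-subgroup. Assume that there are a $P$-pair $(D,L)$ over $F$ and a divisorial valuation $w$ such that $D\otimes_FF_w$ is a division algebra. Then $G$ is admissible over $F$.
\end{prop}
\begin{proof}
By Lemma~\ref{splitlem} there is a divisorial valuation $w_1$ which splits completely in the field $L$. Choose a model $X$ on which $w$ and $w_1$ are components. For the primes $\ell\neq p$ dividing $|G|$ choose distinct points $Q_\ell\in Z_{w_1}$ lying on no other component, and choose $S$ as in \S\ref{patchsec} containing them. Let $\wp_\ell$ be the unique branch at $Q_\ell$.

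We recall from \cite[\S4]{HHK} the construction of the piece at $Q=Q_\ell$. Write a Sylow $\ell$-subgroup as $P_\ell\simeq\ZZ/n_1\times\ZZ/n_2$ and set $N=n_1n_2$. Note that $K$ contains a primitive $N$-th root of unity $\zeta$. Let $t,x$ be regular parameters at $Q$ such that $t$ defines $Z_{w_1}$, and set
\[
a=\frac{x}{x-t},\qquad b=\frac{x-t^2}{x-t-t^2}.
\]
Let $D_\ell$ be the symbol algebra over $F_Q$ with generators $i,j$ and relations $i^N=a$, $j^N=b$, $ij=\zeta ji$. At the prime $(x)$, the element $a$ is a uniformizer and $b$ is a unit whose residue $t/(1+t)$ is a uniformizer of $\widehat\cO_{X,Q}/(x)$. So the residue of $D_\ell$ has order $N$, and $D_\ell$ is a division algebra. The elements $i^{n_2}$ and $j^{n_1}$ commute and generate a maximal subfield $L_\ell=F_Q(a^{1/n_1},b^{1/n_2})$ with group $P_\ell$. Since $a$ and $b$ are congruent to $1$ modulo $t$, they are $N$-th powers in $F_{\wp_\ell}$. Hence $L_\ell$ splits over $F_{\wp_\ell}$.

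Over $F_{Q_\ell}$ take the $G$-pair induced by $(D_\ell,L_\ell)$. Over all other patches take the base change of the $G$-pair induced by $(D,L)$. Use the canonical identifications at the branches other than $\wp_\ell$. Over $F_{\wp_\ell}$, which contains $F_{w_1}$, both Galois algebras are split, so the two $G$-pairs can be identified by \S\ref{pairsec}. Patching yields a $G$-pair $(A,M)$ over $F$.

The index of $A$ over $F_{Q_\ell}$ is $|P_\ell|$. For the patch $U\subset Z_w$, the index of $A$ over $F_U$ is $|P|$, because $F_U\subset F_w$. Therefore $|G|$ divides $\ind(A)$, and $A$ is a division algebra.
\end{proof}

\section{Brauer classes split by abelian extensions}\label{obstrsec}
Throughout this section $n$ is a fixed power of $p$. We say that a field extension is {\em $n$-abelian} if it is finite abelian and its Galois group is annihilated by $n$. All bounds will be uniform in the extension.

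\subsection{Complete discretely valued fields}
Let $E$ be a complete discretely valued field of characteristic zero with normalized valuation $v$, uniformizer $\varpi$, and residue field $\kappa$ of characteristic $p$. We assume that $[\kappa:\kappa^p]\le p$, as is the case for $E=F_w$ with $w$ divisorial. This condition is inherited by finite extensions, and it implies that every finite extension of $\kappa$ is simple.

\subsubsection{Traces}
For perfect $\kappa$ the following lemma is a consequence of the compatibility of the upper ramification filtration with quotients. In general we argue with a tubular neighborhood, as in the ramification theory of Abbes and Saito \cite{AS}.

\begin{lem}\label{tracelem}
There is an integer $d=d(E,n)\ge 0$ such that $\varpi^d\in\Tr_{M/E}(M^\circ)$ for every $n$-abelian extension $M/E$.
\end{lem}
\begin{proof}
Let $E'=E(\mu_n)$ and $M'=ME'$. Then $\Tr_{M/E}(M^\circ)$ contains $\Tr_{E'/E}(\Tr_{M'/E'}(M'^\circ))$, so we can assume that $\mu_n\subset E$. By Kummer theory $M$ is a tensor product of fields $E(z_i)$ of degrees $n_i\mid n$, where $z_i^{n_i}=a_i\in E$ and $0\le v(a_i)<n$. Set $B=M^\circ$ and $j=n+v(p^2n)$. We will show that $d=2j$ works.

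First, we present $B$ by two equations. Let $e$ and $f$ be the ramification index and the residue degree of $M/E$. Let $x\in B$ lift a generator of the residue extension and let $y$ be a uniformizer of $M$, so that $B=E^\circ[x,y]$. Let $\varphi\in E^\circ[X]$ be a monic lift of the minimal polynomial of the residue of $x$. There are $h_1,h_2\in E^\circ[X,Y]$ such that
\[
g_1=\varphi(X)-Yh_1,\qquad g_2=Y^e-\varpi h_2
\]
vanish at $(x,y)$. Filtering by the powers of $Y$ we see that $\kappa[X,Y]/(g_1,g_2)$ has dimension at most $ef$. It surjects onto $B/\varpi B$, so the two algebras coincide. In particular, the reductions of $g_1,g_2$ form a regular sequence in $\kappa[X,Y]$.

Next, consider the ring of restricted power series $\cO=E^\circ\langle T_1,T_2\rangle$ and the $\cO$-algebra
\[
B'=\cO\langle X,Y\rangle/(g_1-\varpi^jT_1,\ g_2-\varpi^jT_2).
\]
It is $\varpi$-adically complete, and it has no $\varpi$-torsion because the equations form a regular sequence modulo $\varpi$. As $B'/\varpi B'=(B/\varpi B)[T_1,T_2]$, the $\cO$-module $B'$ is free of rank $ef=[M:E]$. Comparing the ranks we obtain
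\[
B'/(T_1,T_2)=E^\circ\langle X,Y\rangle/(g_1,g_2)=B.
\]
Choose $A_i\in E^\circ[X,Y]$ with $A_i(x,y)=z_i$. Then $A_i^{n_i}-a_i$ lies in the ideal $(g_1,g_2)$ of $E^\circ\langle X,Y\rangle$. Hence in $B'$ we have $A_i^{n_i}=a_i(1+b_i)$ with $b_i\in p^2n(T_1,T_2)B'$. The binomial series for $(1+b_i)^{-1/n_i}$ converges in $B'$, and $A_i(1+b_i)^{-1/n_i}$ is an $n_i$-th root of $a_i$ which reduces to $z_i$ modulo $(T_1,T_2)$. These roots define a section $M\to B'[1/p]$ of the projection $B'[1/p]\to M$.

The section makes $B'[1/p]$ an algebra over the Tate algebra $M\langle T_1,T_2\rangle$. The latter is finite \'etale of degree $[M:E]$ over $\cO[1/p]$, so $B'[1/p]$ is a projective module of rank one over it. Therefore $B'[1/p]=M\langle T_1,T_2\rangle$. The images $\xi,\eta$ of $X,Y$ are integral over $\cO$, hence they lie in $B\langle T_1,T_2\rangle$. They satisfy $\xi(0)=x$, $\eta(0)=y$ and $g_i(\xi,\eta)=\varpi^jT_i$. Differentiating at $T=0$ and taking determinants, we find that
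\[
J=\det\frac{\partial(g_1,g_2)}{\partial(X,Y)}(x,y)
\]
divides $\varpi^{2j}$ in $B$.

It remains to use the classical relation between the Jacobian and the trace. Write $g_i=c_{i1}(X-x)+c_{i2}(Y-y)$ in $B[X,Y]$. Let $\delta\in B\otimes_{E^\circ}B$ be the image of $\det(c_{il})$ under the homomorphism which sends $X$, $Y$ and $b\in B$ to $x\otimes1$, $y\otimes1$ and $1\otimes b$. By Cramer's rule $\delta$ annihilates $x\otimes 1-1\otimes x$ and $y\otimes 1-1\otimes y$, and the multiplication map takes $\delta$ to $J$. Consider the isomorphism $M\otimes_EM\to\prod_{\sigma\in\Gal(M/E)}M$ given by $a\otimes b\mapsto(\sigma(a)b)_\sigma$. The coordinate of $\delta$ at $\sigma=1$ is $J$ and its other coordinates vanish. The sum of the coordinates is $\Tr\otimes 1$, so $J=(\Tr\otimes1)(\delta)\in\Tr(B)B$. Thus $\varpi^{2j}\in\Tr(B)B\cap E^\circ=\Tr(B)$.
\end{proof}

\subsubsection{Kato's criterion}\label{katosec}
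Let $A$ be the henselization of $E^\circ[T]$ along $\varpi$. Cup product with Kummer classes gives a bimultiplicative pairing
\[
\Br(E)\times A[1/p]^\times\to H^3(A[1/p],\QQ/\ZZ(2)),\qquad(\beta,u)\mapsto\{\beta,u\}.
\]
By \cite[Proposition~6.1]{Kato}, a class $\beta$ of $p$-power order is inertially split if and only if $\{\beta,1+\varpi T\}=0$, that is, if and only if its Swan conductor is zero. See \cite[\S2]{BN} for an exposition.

\begin{prop}\label{localprop}
Let $d=d(E,n)$ be as in Lemma~\ref{tracelem}. If $M/E$ is $n$-abelian and $\alpha\in\Br(M/E)$, then $p^{2d}\alpha$ is inertially split.
\end{prop}
\begin{proof}
Write $(1+\varpi T)^{p^{2d}}=1+\varpi^{2d+1}a$ with $a\in A$. Choose $b\in M^\circ$ of trace $\varpi^d$. For an indeterminate $Z$ we have
\[
\Nm_{M/E}(1+\varpi^{d+1}bZ)=1+\varpi^{2d+1}\bigl(Z+\varpi Z^2h(Z)\bigr)
\]
with $h\in E^\circ[Z]$. The pair $(A,\varpi)$ is henselian, so the equation $Z+\varpi Z^2h(Z)=a$ has a solution in $A$. Hence $(1+\varpi T)^{p^{2d}}$ is the norm of a unit $u$ of $A\otimes_{E^\circ}M^\circ$. The projection formula for the finite \'etale $A[1/p]$-algebra $A[1/p]\otimes_EM$ gives
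\[
\{p^{2d}\alpha,1+\varpi T\}=\{\alpha,\Nm(u)\}=\cores\{\alpha_M,u\}=0.
\]
The order of $\alpha$ divides $[M:E]$, so the criterion of \S\ref{katosec} applies.
\end{proof}

\subsection{Closed points of a model}
The residue of an inertially split class along a component is a character of a function field of characteristic $p$, and a priori it may be wildly ramified. The next result will exclude this. It fails for classes of order prime to $p$, as the symbol algebra on the two parameters shows. In the proof we use the known device of turning an order into an equivariant Azumaya algebra on a root cover, cf.\ \cite{CI}.

\begin{prop}\label{pointprop}
Let $R$ be a complete regular local ring of dimension two with residue field $k$ and regular parameters $u_1,u_2$. Let $\beta\in\Br(\Frac R)$ be a class of $p$-power order which is inertially split at $(u_1)$ and $(u_2)$ and unramified at all other primes of height one. Then $\beta=0$.
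\end{prop}
\begin{proof}
Let $D$ be the division algebra of class $\beta$. Its degree $N$ is a power of $p$, and we have to show that $N=1$. Choose a maximal $R$-order $\Lambda$ in $D$. It is reflexive, and it is Azumaya at the primes of height one other than $(u_1)$ and $(u_2)$. Let $E_i$ be the completion of $\Frac R$ at $(u_i)$. Then $\Lambda_i=\Lambda\otimes_RE_i^\circ$ is a maximal order in $D\otimes E_i$. Its radical $J_i$ is invertible, and $J_i^{e_i}=u_i\Lambda_i$ for some $e_i$ dividing $N$. For $c\in\frac1N\ZZ$ set $\Lambda_i^c=J_i^{\lceil ce_i\rceil}$, and for $a=(a_1,a_2)\in(\frac1N\ZZ)^2$ set
\[
\Lambda^a=\Lambda[1/u_1u_2]\cap\Lambda_1^{a_1}\cap\Lambda_2^{a_2}.
\]
This is a reflexive, hence free, $R$-lattice in $D$ with $\Lambda^a\otimes_RE_i^\circ=\Lambda_i^{a_i}$. Moreover, $\Lambda^0=\Lambda$ and $\Lambda^a\Lambda^b\subseteq\Lambda^{a+b}$.

Let $R'=R[u_1^{1/N},u_2^{1/N}]$, which is again a regular local ring with residue field $k$, and write $u^a=u_1^{a_1}u_2^{a_2}$. The submodule $\Lambda^{-a}u^a$ of $D\otimes_RR'$ depends only on the class of $a$ in $\Gamma=(\frac1N\ZZ/\ZZ)^2$. So
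\[
\Lambda'=\bigoplus_{a\in\Gamma}\Lambda^{-a}u^a
\]
is a $\Gamma$-graded $R'$-order with $\Lambda$ in degree zero. It is free over $R$, hence it has depth two and is free over $R'$.

We claim that $\Lambda'$ is an Azumaya $R'$-algebra. This means that the determinant of the map $\Lambda'\otimes_{R'}\Lambda'^{\rm op}\to\End_{R'}(\Lambda')$ is a unit, so it suffices to check the claim at the primes of height one. Away from $u_1u_2$ we have $\Lambda'=\Lambda\otimes_RR'$ and there is nothing to prove. By symmetry it remains to consider the prime over $(u_1)$. Let $\cO$ be the valuation ring of a finite unramified extension of $E_1$ which splits $D$, and let $v$ be its valuation. The radical of $\Lambda_1\otimes\cO$ is the invertible ideal $J_1\otimes\cO$. So $\Lambda_1\otimes\cO$ is a hereditary order in a matrix algebra. It is the stabilizer of a chain of lattices of period $e_1$, and its radical shifts the chain by one step, see \cite[\S39]{Reiner}. In a basis adapted to the chain there are $c_1,\dots,c_N\in\frac1{e_1}\ZZ$ such that, for all $c$,
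\[
\Lambda_1^c\otimes\cO=\{(x_{jl})\mid v(x_{jl})+c_j-c_l\ge c\}.
\]
Therefore $\Lambda'\otimes_R\cO$ consists of the matrices whose $(j,l)$-entry lies in $u_1^{c_l-c_j}(R'\otimes_R\cO)$. This ring is conjugate to $\Mat_N(R'\otimes_R\cO)$, and the claim follows by faithfully flat descent.

The maximal ideal of $R'$ is homogeneous, so $\Lambda'\otimes_{R'}k\simeq\Mat_N(k)$ inherits a $\Gamma$-grading. This grading amounts to a homomorphism of $k$-group schemes $\mu\to{\rm PGL}_N$, where $\mu=\mu_N\times\mu_N$. Pulling back ${\rm GL}_N$ we get a central extension $H$ of $\mu$ by $\GG_m$. Its commutator is a homomorphism from $\mu$ to the Cartier dual of $\mu$. Since $N$ is a power of $p$, the source is connected and the target is \'etale, so the commutator is trivial. Thus $H$ is a commutative extension of diagonalizable groups, and hence it is diagonalizable. Choose a basis of $k^N$ consisting of eigenvectors of $H$. The projector onto the first basis vector is an idempotent of rank one and of degree zero.

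On the other hand, $\Lambda$ is finite over the complete local ring $R$ and has no non-trivial idempotents, so it is a local ring. The degree zero part of $\Mat_N(k)$ is a quotient of $\Lambda$, so its only non-zero idempotent is $1$. Hence $N=1$.
\end{proof}

\subsection{The global bound}
We can now assemble the local results.

\begin{theor}\label{boundth}
Assume that $\gamma(w)=0$ for all divisorial valuations $w$ of $F$. Then there is an integer $c=c(F,n)$ such that $p^c\Br(L/F)=0$ for every $n$-abelian extension $L/F$.
\end{theor}
\begin{proof}
Fix a model $X$, let $w_1,\dots,w_r$ be the valuations of the components of its closed fiber, and let $d$ be the maximum of the numbers $d(F_{w_i},n)$. We will show that $\beta=n^2p^{2d}\alpha$ vanishes for any $n$-abelian $L/F$ and any $\alpha\in\Br(L/F)$.

Let $v$ be the valuation of a horizontal prime divisor. Then $\kappa(v)$ has characteristic zero, so $\alpha$ is inertially split at $v$ and the inertia group of $L/F$ at $v$ is cyclic. Its order $e$ therefore divides $n$. By \eqref{reseq} the character $e\,\partial\alpha$ is split by the residue extension, which is $n$-abelian. Hence $n^2\alpha$ is unramified at $v$. Next, a completion of $L$ over $w_i$ is an $n$-abelian extension of $F_{w_i}$ which splits $\alpha$. So $\beta$ is inertially split at $w_i$ by Proposition~\ref{localprop}. Let $\chi_i$ be its residue.

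Let $Q\in Z_{w_i}$ be a closed point and let $R=\widehat\cO_{X,Q}$. Choose regular parameters such that $u_1$ defines $Z_{w_i}$ and the closed fiber is supported in $u_1u_2=0$. A prime of height one of $R$ which does not contain $\pi$ lies over a horizontal prime divisor or over the generic point of $X$, so $\beta$ is unramified at it. At the primes containing $\pi$ the class is inertially split. By Proposition~\ref{pointprop}, $\beta$ vanishes over $\Frac R$. The valuation of $(u_1)$ has ramification index one over $w_i$, and its residue field is the completion of $\kappa(w_i)$ at $Q$. By \eqref{reseq} the character $\chi_i$ vanishes over this completion.

Since $Q$ is arbitrary, $\chi_i$ defines an \'etale cyclic cover of $Z_{w_i}$ of $p$-power degree. But $\gamma(w_i)=0$, so $\chi_i=0$. Thus $\beta$ is unramified at all prime divisors of $X$, and $\beta=0$ by Theorem~\ref{unramth}.
\end{proof}

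\section{Admissible groups}

\subsection{The main theorem}

\subsubsection{Period and index}\label{PSsec}
To pass from Theorem~\ref{boundth} to admissibility we use a theorem of Parimala and Suresh \cite[Theorem~3]{PS}. For a perfect residue field $k$ it states that $\ind(\alpha)$ divides $\per(\alpha)^2$ for every $\alpha\in\Br(F)$ of $p$-power order.

\begin{theor}\label{mainth}
Let $K$ be a complete discretely valued field of characteristic zero with algebraically closed residue field of characteristic $p>0$, and let $F=K(C)$.

(i) If $F$ has a separable divisorial valuation of positive $p$-rank, then a finite group is admissible over $F$ if and only if its Sylow $\ell$-subgroups are abelian of rank at most two for all $\ell\neq p$.

(ii) If $F$ has a divisorial valuation of positive $p$-rank, then the same equivalence holds for groups with elementary abelian Sylow $p$-subgroups.

(iii) If all divisorial valuations of $F$ have $p$-rank zero, then for every power $n$ of $p$ only finitely many abelian groups annihilated by $n$ are admissible over $F$.
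\end{theor}
\begin{proof}
In (i) and (ii), necessity of $(*)$ is \cite[Proposition~3.5]{HHK}, which makes no assumption on the order of the group. Conversely, let $G$ satisfy $(*)$, let $P$ be a Sylow $p$-subgroup and let $w$ be the given valuation. By Proposition~\ref{totprop} there is a Galois extension $L/F$ with group $P$ which is totally ramified at $w$. By Theorem~\ref{adeqth} it belongs to a $P$-pair $(D,L)$ such that $D\otimes_FF_w$ is a division algebra. Hence $G$ is admissible by Proposition~\ref{glueprop}.

In (iii), let $D$ be a division algebra with an $n$-abelian maximal subfield $L$. Its class lies in $\Br(L/F)$, so its period divides $p^c$ by Theorem~\ref{boundth}. By \S\ref{PSsec} the number $[L:F]=\ind(D)$ divides $p^{2c}$.
\end{proof}

\begin{cor}\label{maincor}
For any $C$ the following conditions are equivalent:

(a) The closed fiber of some, and then of any, model has a component of positive $p$-rank.

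(b) The group $(\ZZ/p)^r$ is admissible over $F$ for all $r$.

(c) The group $(\ZZ/p)^r$ is admissible over $F$ for infinitely many $r$.

Assume in addition that $C$ acquires semistable reduction over an extension of degree prime to $p$, or that $C$ has genus at least two and potentially good reduction. Then these conditions are also equivalent to:

(d) The groups admissible over $F$ are precisely those satisfying $(*)$.
\end{cor}
\begin{proof}
By \S\ref{modelsec}, condition (a) means that some divisorial valuation has positive $p$-rank. So the implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) are parts (ii) and (iii) of the theorem. Clearly (d)$\Rightarrow$(b)$\Rightarrow$(c). Under the additional assumption, (a)$\Rightarrow$(d) follows from Lemma~\ref{seplem} and part (i).
\end{proof}

By Remark~\ref{tamerem}, all four conditions are equivalent for every curve of genus $g\ge 2$ with $p>2g+1$.

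\subsection{Examples}

\begin{exam}
Let $F=K(t)$. In this case the bound is explicit and only the horizontal divisors are needed. If $\alpha$ is split by a $p$-abelian extension, then $p^2\alpha$ is unramified on $\PP^1_K$, as we saw in the proof of Theorem~\ref{boundth}. Since $\Br(\PP^1_K)=\Br(K)=0$, we get $p^2\alpha=0$, and so $\ind(\alpha)$ divides $p^4$. Thus $(\ZZ/p)^5$ is not admissible over $K(t)$, however ramified $K$ is, although it is admissible over $k((\pi))(t)$.
\end{exam}

\begin{exam}
If $C$ is an elliptic curve with good ordinary reduction, then every finite $p$-group is admissible over $F$. In fact, by Theorem~\ref{adeqth} every constant extension $FK'$ of $p$-power degree is a maximal subfield of a division algebra. If the reduction is supersingular, then $(\ZZ/p)^r$ is not admissible for large $r$.

The latter conclusion also holds for Tate curves and for all Mumford curves. Their models do have \'etale cyclic covers of every $p$-power degree, coming from the loops of the dual graph. However, these covers are trivial on each component, so the associated classes $(\chi,\pi)$ vanish by Theorem~\ref{unramth}.
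\end{exam}

\end{document}
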